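\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{example}[theorem]{Example}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{question}[theorem]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Positivity of rational functions and their\\ one-variable specializations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
  Straub and Zudilin used multivariate asymptotics to show that the reciprocal
  of $1-(x+y+z)+a(xy+yz+zx)+bxyz$ can have non-negative Taylor coefficients
  only if $a\leq1$ and $b\leq2-3a+2(1-a)^{3/2}$. We prove this theorem from
  scratch in a few lines. Once the variables are set equal, it follows from the
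  triangle inequality and one polynomial identity.

  We also give an elementary proof of their theorem on diagonals in two
  variables, and extend the necessary condition to any number of variables.
\end{abstract}

\noindent
{\small
{\em Keywords}: positivity; rational function; diagonal; Pringsheim's theorem.
}

\section{Introduction}

A rational function is called \emph{positive}, or \emph{non-negative}, if all
its Taylor coefficients at the origin have that property. Two classical
positive functions belong to the family
\begin{equation}\label{eq:hab}
  h_{a,b}(x,y,z)=\frac{1}{1-(x+y+z)+a(xy+yz+zx)+bxyz},
  \qquad a,b\in\mathbb{R},
\end{equation}
namely Szeg\H{o}'s function $h_{3/4,0}$ \cite{szego} and the function $h_{0,4}$
of Askey and Gasper \cite{ag77}. Straub \cite[Conjecture~1]{straub} conjectured
that the positive members of the family are exactly those with
\begin{equation}\label{eq:cond}
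  a\leq1,\qquad b\leq2-3a+2(1-a)^{3/2},\qquad b<6(1-a).
\end{equation}
He showed that the first condition is necessary, and that the second one is
necessary when $a=0$ \cite[Propositions~4 and~5]{straub}. The third one comes
from a single coefficient.

Necessity in general is a theorem of Straub and Zudilin
\cite[Theorem~5.7]{sz}. Their proof classifies the critical points of the
singular variety, checks that this variety is smooth, examines a discriminant,
and invokes a result from multivariate asymptotics on the existence and
uniqueness of a positive critical point. A second proof follows from the work
of Baryshnikov, Melczer, Pemantle and Straub \cite{bmps}, who find the
asymptotics of the diagonal coefficients of $h_{a,b}$ by combining the
smooth-point formula with the Grace--Walsh--Szeg\H{o} theorem and an oscillation
theorem for recurrence sequences. In both papers the cubic $1-3t+3at^2+bt^3$
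serves to locate critical points. Its reciprocal is $h_{a,b}(t,t,t)$, which
leads to the following question.

\begin{question}\label{q}
  Can the first two conditions in \eqref{eq:cond} be read off directly from the
  one-variable functions $h_{a,b}(t,t,0)$ and $h_{a,b}(t,t,t)$?
\end{question}

They can. The reciprocal zeros of the cubic have mean $1$, and non-negativity
therefore forces one of them to be a real number $u\geq1$. The bound on $b$ is
then the inequality of arithmetic and geometric means. No asymptotics, critical
points, discriminants or case distinctions are involved.

The only tool is the rational case of Pringsheim's theorem
\cite[Theorem~IV.6]{fs}, whose standard short proof we include. Using it to
constrain the coefficients of a denominator is an old idea. The quadratic case
is folklore, see \cite[Section~3]{pww}, and Fisher and Solow
\cite{fisher,fisher-solow} applied the principle to the clique polynomials of
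graphs. In fact, Fisher's lower bound for the number $T$ of triangles in a graph
with $n$ vertices and $e$ edges, where $n^2/4\leq e\leq n^2/3$, is the second
inequality in \eqref{eq:cond} with $a=3e/n^2$ and $b=-27T/n^3$. The point of
this note is that the same principle, together with the mean of the zeros,
gives the full theorem of Straub and Zudilin.

The main proof is in Section~\ref{sec:3d}, which can be read on its own.
Section~\ref{sec:2d} treats the other theorem of \cite{sz}, on diagonals in two
variables. In Section~\ref{sec:4d} we extend the necessary condition to any
dimension and test it on the four-variable examples of \cite{sz}.

\section{The two-dimensional case}\label{sec:2d}

The \emph{diagonal} of a series $\sum u_{m,n}x^my^n$ is the sequence $u_{n,n}$.
The next result is \cite[Theorem~2.3]{sz}, where it is deduced from the position
of the singularities of the algebraic function $\sum u_{n,n}t^n$. Pei, Wang and
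Wang \cite{pww} obtain it from an oscillation criterion for three-term
recurrences. We instead evaluate the exponential generating function at one
point.

\begin{theorem}\label{th:2d}
  Let $h(x,y)=1/(1+c_1(x+y)+c_2xy)$. If $h(x,0)$ and the diagonal of $h$ are
  positive, then $h$ is positive.
\end{theorem}

\begin{proof}
  The coefficient $-c_1$ of $x$ is positive, so a positive rescaling of the
  variables makes $c_1=-1$. With $\lambda=1-c_2$ we then have
  \[ h(x,y)=\frac{1}{(1-x)(1-y)-\lambda xy}
     =\sum_{k\geq0}\frac{\lambda^kx^ky^k}{(1-x)^{k+1}(1-y)^{k+1}}, \]
  whose coefficients are $u_{m,n}=\sum_k\binom mk\binom nk\lambda^k$. They are
  all positive if $\lambda\geq0$.

  Suppose that $\lambda<0$. By the binomial theorem, $u_{n,n}$ is the constant
  term in $w$ of $(1+\lambda w)^n(1+1/w)^n=(1+\lambda+\lambda w+1/w)^n$. Taking
  the constant term of $e^{(1+\lambda)t}e^{\lambda tw}e^{t/w}$ therefore gives
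  the identity of entire functions
  \begin{equation}\label{eq:egf}
    \sum_{n\geq0}u_{n,n}\frac{t^n}{n!}
    =e^{(1+\lambda)t}\sum_{k\geq0}\frac{(\lambda t^2)^k}{k!^2}.
  \end{equation}
  Choose $t>0$ with $\lambda t^2=-2$. The last sum becomes
  \[ (1-2+1)-\Bigl(\frac{2^3}{3!^2}-\frac{2^4}{4!^2}\Bigr)
     -\Bigl(\frac{2^5}{5!^2}-\frac{2^6}{6!^2}\Bigr)-\cdots<0. \]
  Hence some $u_{n,n}$ is negative, contrary to the hypothesis.
\end{proof}

\begin{remark}
  Up to a change of variables, \eqref{eq:egf} is the classical generating
  function $\sum_nP_n(x)t^n/n!=e^{xt}J_0(t\sqrt{1-x^2})$ of the Legendre
  polynomials; see \cite[Chapter~10]{rainville}.
\end{remark}

\section{The three-dimensional case}\label{sec:3d}

We begin with the form of Pringsheim's theorem that we need.

\begin{lemma}\label{lem}
  Let $u_1,\dots,u_d$ be complex numbers with sum $d$, and put
  $\rho=\max_j|u_j|$. If
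  \[ f(t)=\frac{1}{(1-u_1t)\cdots(1-u_dt)} \]
  is non-negative, then $\rho\geq1$ and $\rho$ is one of the $u_j$.
\end{lemma}

\begin{proof}
  We have $\rho\geq1$ because the $u_j$ have mean $1$. Say $|u_1|=\rho$. The
  Taylor series of $f$ converges for $|t|<1/\rho$ and has non-negative
  coefficients, so
  \[ |f(r/u_1)|\leq f(r/\rho)\qquad\text{for }0\leq r<1. \]
  The left-hand side tends to infinity as $r\to1$. Hence $1/\rho$ is a pole
  of~$f$.
\end{proof}

The main theorem follows at once.

\begin{theorem}[Straub--Zudilin]\label{th:main}
  If $h_{a,b}$ is non-negative, then
  \[ a\leq1\qquad\text{and}\qquad b\leq2-3a+2(1-a)^{3/2}. \]
\end{theorem}

\begin{proof}
  The functions
  \[ h_{a,b}(t,t,0)=\frac1{1-2t+at^2},\qquad
     h_{a,b}(t,t,t)=\frac1{1-3t+3at^2+bt^3} \]
  are non-negative, since their coefficients are sums of coefficients of
  $h_{a,b}$. The corresponding numbers $u_j$ are the zeros of
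  \[ u^2-2u+a\qquad\text{and}\qquad u^3-3u^2+3au+b, \]
  with sums $2$ and $3$ respectively. By Lemma~\ref{lem}, each of these two
  polynomials has a real zero $u\geq1$. For the quadratic this gives $a\leq1$.
  Put $s=\sqrt{1-a}$, and let $u\geq1$ be a zero of the cubic. Then
  \begin{align*}
    2-3a+2s^3-b&=(u-1)^3-3s^2(u-1)+2s^3\\
    &=(u-1-s)^2(u-1+2s)\geq0. \qedhere
  \end{align*}
\end{proof}

The geometric series shows that the coefficient of $xyz$ in $h_{a,b}$ is
$6-6a-b$. Thus positivity of $h_{a,b}$ requires all three conditions
\eqref{eq:cond}.

\begin{example}
  It matters that Lemma~\ref{lem} gives $u\geq1$ rather than just $u>0$. The
  pair $(a,b)=(1,-1/2)$ violates the bound on $b$, and yet the cubic
  $(u-1)^3+1/2$ has the positive zero $1-2^{-1/3}$. More generally, the bound
  equals $(1+s)^2(2s-1)$, which is negative for $3/4<a\leq1$, while the cubic
  has a positive zero whenever $b<0$. The step in \cite{sz} that excludes
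  positive zeros of the cubic does not apply to such parameters. The proof
  above covers them along with all others.
\end{example}

\begin{remark}
  The asymptotic analysis in \cite{bmps} yields more than
  Theorem~\ref{th:main}: if $a\leq1$ and $b$ exceeds the bound, negative
  coefficients already occur on the diagonal. Our argument does not give this
  refinement, and it does not address the conjectured sufficiency
  of~\eqref{eq:cond}.
\end{remark}

\section{The higher-dimensional case}\label{sec:4d}

The two inequalities of Theorem~\ref{th:main} are the first members of a
sequence. Write $e_k$ for the elementary symmetric polynomials in
$x_1,\dots,x_d$. For real $c_k$ with $c_0=1$ and $c_1=-1$, put
\[ h=\frac{1}{\sum_{k=0}^dc_ke_k},\qquad
   q_m(u)=\sum_{k=0}^m\binom mkc_ku^{m-k}\quad(1\leq m\leq d). \]

\begin{theorem}\label{th:d}
  Let $d\geq2$, and let $h$ be non-negative. Then $q_{d-1}$ has a real zero, and
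  its largest real zero $\rho$ satisfies $q_d(\rho)\leq0$.
\end{theorem}

\begin{proof}
  Setting $m$ variables equal to $t$ and the others to $0$ shows that
  $1/(t^mq_m(1/t))$ is non-negative. The zeros of $q_m$ have sum $m$, so by
  Lemma~\ref{lem} their largest modulus $\rho_m$ is itself a zero. In
  particular, $\rho=\rho_{d-1}$. Now $q_d'=d\,q_{d-1}$. By the Gauss--Lucas
  theorem the zeros of $q_d'$ lie in the convex hull of those of $q_d$, whence
  $\rho\leq\rho_d$. Since $q_d'>0$ on $(\rho,\infty)$, we get
  $q_d(\rho)\leq q_d(\rho_d)=0$.
\end{proof}

This bounds $c_d$ from above in terms of $c_2,\dots,c_{d-1}$. Write
$(c_2,c_3,c_4)=(a,b,c)$. The case $d=2$, where $\rho=1$, and the case $d=3$,
where $\rho=1+\sqrt{1-a}$, are the inequalities of Theorem~\ref{th:main}.

\begin{example}
  For $d=4$ we have $q_4(u)-4uq_3(u)=c-u^2(3u^2-8u+6a)$. Non-negativity of
  $1/(1-e_1+ae_2+be_3+ce_4)$ therefore requires
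  \begin{equation}\label{eq:4d}
    c\leq\rho^2(3\rho^2-8\rho+6a),
  \end{equation}
  where $\rho$ is the largest real zero of $u^3-3u^2+3au+b$.
  Table~\ref{tbl} evaluates this bound for the six functions collected in
  \cite[Table~1]{sz}. Five of them attain it, so that in those cases any
  increase of $c$ produces a negative coefficient. In the remaining case the
  coefficient $24-c$ of $x_1x_2x_3x_4$ imposes a stronger condition.
\end{example}

\begin{table}[ht]
  \centering
  \renewcommand{\arraystretch}{1.25}
  \begin{tabular}{|l|c|c|c|c|c|}
    \hline
    & $a$ & $b$ & $c$ & $\rho$ & bound \eqref{eq:4d}\\
    \hline
    Kauers--Zeilberger \cite{kz} & $0$ & $2$ & $4$ & $1+\sqrt3$ & $4$\\
    Lewy--Askey \cite{ag72} & $\frac23$ & $0$ & $0$ & $2$ & $0$\\
    Kauers \cite{kauers} & $0$ & $\frac{64}{27}$ & $0$ & $\frac83$ & $0$\\
    Koornwinder \cite{koornwinder} & $0$ & $4$ & $-16$ & $2$ & $-16$\\
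    Szeg\H{o} \cite{szego} & $\frac89$ & $-\frac{16}{27}$ & $0$ & $\frac43$ & $0$\\
    Gillis--Reznick--Zeilberger \cite{grz} & $0$ & $0$ & $24$ & $3$ & $27$\\
    \hline
  \end{tabular}
  \caption{\label{tbl}The bound on $c$ for six functions of four variables}
\end{table}

\end{document}
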